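\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
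\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Grad's conjecture and the implicit function theorem]
{Counterexamples to Grad's conjecture from the implicit function theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\'omez-Serrano, Liehr and Taylor disproved Grad's conjecture by
constructing, for all large $N$, families of magnetohydrostatic equilibria
with nested pressure tori, a field that vanishes precisely on a round axis,
and Euclidean symmetry group exactly $C_N$. We give a short, self-contained
proof of their theorem. It rests on one application of the ordinary implicit
function theorem in a space of power series, where the linearized equations
are solved monomial by monomial. The proof covers every $N\ge1$, and the
equilibria are real analytic.
\end{abstract}

\maketitle
\tableofcontents

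\section{Introduction}\label{sec:intro}

This article concerns the \emph{magnetohydrostatic (MHS) equations}
\begin{equation}\label{eq:mhs}
 B\times\curl B+\nabla P=0,\qquad \diver B=0\quad\text{in }\Omega,
 \qquad B\cdot n=0\quad\text{on }\pa\Omega,
\end{equation}
for a magnetic field $B$ and a pressure $P$ on a compact solid torus
$\Omega\subset\R^3$ with unit normal $n$. They model a plasma at rest. The
solutions relevant to confinement are those whose pressure levels are tori
nested around one closed curve, called the \emph{magnetic axis}. Grad
\cite{Grad1967,Grad1985} predicted that smooth solutions of this kind come
in families only when they are symmetric. In the form due to Constantin,
Drivas and Ginsberg \cite{CDG}, the conjecture says that if such a solution
is not isolated and $B\ne0$ off the axis, then it is invariant under a
reflection in a plane or under a one-parameter group of rotations or screw
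motions.

G\'omez-Serrano, Liehr and Taylor \cite{GSLT} disproved the conjecture with
families whose only symmetries are the rotations through multiples of
$2\pi/N$ about a line. Their proof is a Nash--Moser iteration, and the
inversion of the linearized operator occupies Sections 6--13 of their paper.
We prove the same theorem with the implicit function theorem in Banach
spaces. The only inverse we need is given by the formulas
\eqref{eq:inverse}.

\subsection{The moduli space and the stabilizer}\label{ss:moduli}

We use the definitions of \cite{GSLT}. Let $\T=\R/2\pi\Z$ and
$Q=\{y\in\R^2:|y|\le1\}\times\T$. For $3\le k\le\infty$, an equilibrium on
$\Omega=X(Q)$ is recorded as the point
\[
 (X,b,p)=(X,B\circ X,P\circ X)
 \in\Emb^k(Q,\R^3)\times C^{k-1}(Q,\R^3)\times C^k(Q).
\]
The \emph{moduli space} $\mathscr M^k_{\rm emb}(Q)$ is the topological
quotient of this product by the group of transformations
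\begin{equation}\label{eq:action}
 (X,b,p)\longmapsto
 \bigl(sOX\circ\Phi+c,\ \kappa Ob\circ\Phi,\ \kappa^2p\circ\Phi+c_0\bigr),
\end{equation}
where $\Phi$ is a $C^k$ diffeomorphism of $Q$, $s>0$, $O\in O(3)$,
$c\in\R^3$, $\kappa\in\R\setminus\{0\}$ and $c_0\in\R$. The \emph{extended
stabilizer} $\Stab_\pm(\Omega,B,P)$ consists of the Euclidean isometries $g$
such that $g\Omega=\Omega$, $P\circ g=P$ and $g_*B=\pm B$.

\subsection{Historical comments}\label{ss:history}

Several equilibria without continuous symmetry were known before
\cite{GSLT}. Those of Lortz \cite{Lortz} and of Drivas, Elgindi and Ginsberg
\cite{DEG} have a plane of reflection, those of Bruno and Laurence \cite{BL}
have pressure jumps, and those of Salat and Kaiser \cite{SK} surround a
straight axis. The examples of \cite{GSLT} are obtained by bending the
Salat--Kaiser solutions.

Other counterexamples have appeared since. Landreman \cite{Landreman} found
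some in closed form. Issan, Citrin, Landreman and Tracey \cite{ICLT} removed
their stellarator symmetry, and Issan, Jos\'e, Landreman, Citrin and Tracey
\cite{IJLCT} found stellarator-symmetric ones with any number of periods.
Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas \cite{EPP} realized every knot
type by a Nash--Moser argument, and de Lacy and Sato \cite{dLS} constructed
analytic equilibria with trivial symmetry group. In all of these works the
field does not vanish on the axis, so none of them contains the theorem of
\cite{GSLT}. We know of no earlier proof of that theorem other than the
original one.

In method, the closest work is that of de Lacy and Sato. They sum a power
series about a circular axis, with rotational transform $2$, solving a planar
div--curl system at each degree. Two further ideas that we use are already in
their paper: the frequencies along the axis grow at most linearly with the
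degree, and the symmetry is broken by a quadratic harmonic term that is
detected in the cubic part of the pressure. They verify a recursion, bound
its frequencies, construct a majorant, pass to a Morse chart and compute the
low-order coefficients in separate steps. In our setting none of these steps
is needed. The frequency bound is part of the definition of a Banach algebra,
the pressure is prescribed exactly, and the one Taylor coefficient that we
use is a free datum.

We take from \cite{GSLT} the ansatz $B\circ X=\pa_\theta X$ with pressure
quadratic in $y$, the reduction to one period, and the plan of reading the
stabilizer from the Taylor expansion of $P$ on the axis. Our equations are a
steady form of the Cauchy invariants of ideal flow, which Frisch and
Zheligovsky \cite{FZ} used to prove analyticity of particle paths. A related
formulation of \eqref{eq:mhs}, also with a free outer boundary, appears in
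\cite{EPP}. The use of a Banach algebra of power series descends from the
method of majorants for the Cauchy and Goursat problems; see
\cite{Garding,Wagschal}.

\subsection{The main result}\label{ss:main}

Let $e_1,e_2,e_3$ be the coordinate vectors of $\R^3$, and write $R_\phi$ for
the rotation of angle $\phi$ around $e_3$.

\begin{theorem}[Equilibria with symmetry group $C_N$]\label{thm:main}
Let $L>0$. For each integer $N\ge1$ and each $\lambda\in(0,1)$ there are a
real-analytic embedding $X_{N,\lambda}:Q\to\R^3$ and a solution
$(B_{N,\lambda},P_{N,\lambda})$ of \eqref{eq:mhs} on
$\Omega_{N,\lambda}=X_{N,\lambda}(Q)$, real analytic in a neighborhood of
$\Omega_{N,\lambda}$, such that the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \textup{(Pressure surfaces).} The set of critical points of
$P_{N,\lambda}$ is the circle
\[
 \Gamma_N=\{NL(\cos\phi,\sin\phi,0):\phi\in\T\}.
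\]
The regular levels of $P_{N,\lambda}$ are embedded tori, and they foliate
$\Omega_{N,\lambda}\setminus\Gamma_N$.
\item \textup{(Zeros of the field).} The zero set of $B_{N,\lambda}$ is
$\Gamma_N$.
\item \textup{(Stabilizer).} We have
\[
 \Stab_\pm(\Omega_{N,\lambda},B_{N,\lambda},P_{N,\lambda})
 =\{R_{2\pi j/N}:0\le j<N\}\cong C_N,
\]
so there is no continuous symmetry and none that reverses orientation.
\item \textup{(Non-isolation).} For fixed $N$, the triple
$(X_{N,\lambda},B_{N,\lambda}\circ X_{N,\lambda},
P_{N,\lambda}\circ X_{N,\lambda})$ is a smooth function on $(0,1)\times Q$.
For every $3\le k\le\infty$, its class in $\mathscr M^k_{\rm emb}(Q)$ is a
continuous and injective function of $\lambda$. In particular, none of these
classes is isolated.
\end{enumerate}
\end{theorem}

Theorem 1.1 of \cite{GSLT} asserts (1)--(4) for smooth equilibria, for all
$N$ beyond some $N_0$, and for $\lambda$ in some compact interval
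$I\subset(0,\frac12)$ with nonempty interior. It follows from
Theorem~\ref{thm:main} with $N_0=1$ and any such $I$.

Our equilibria differ from those built in \cite{GSLT}, whose cross-sections
are close to ellipses that turn along the axis. Here the cross-sections are
close to disks of radius $\eps L$, with a small triangular deformation that
varies along the axis. The number $\eps$ is an absolute constant, so, as in
\cite{GSLT}, the thickness of the torus does not shrink as $N$ grows.

\subsection{Strategy of the proof}\label{ss:strategy}

The argument depends on three choices.

\textbf{The small parameter.} We perturb in the thickness $\eps$. At
$\eps=0$ the cross-sections decouple, and the linearization at the round disk
reduces to a planar div--curl system, that is, to an equation for $\pa_zU$
with $z=y_1+iy_2$. Since the shape of $\pa\Omega$ is ours to choose, a right
inverse is enough, and termwise integration in $z$ provides one. No boundary
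value problem has to be solved.

\textbf{The function space.} The terms that disappear at $\eps=0$ contain
derivatives in the variable $\zeta$ along the axis, and a planar inverse does
not recover these. We therefore use series in $z,\bar z,e^{\pm i\zeta}$ in
which the frequency in $\zeta$ never exceeds the degree in $(z,\bar z)$.
Products respect this restriction, and under it $\pa_\zeta$ is dominated by
the radial derivative. Thus no derivatives are lost.

\textbf{The free datum.} The functions $f(\zeta)\bar z^2$ solve the
linearized equations. Our right inverse produces only multiples of $z$, so
the nonlinear correction leaves $f$ unchanged. The function $f$ can be read
from the cubic Taylor polynomial of the pressure, and the choice
$f=\eps(i+\lambda e^{i\zeta})$ gives both (3) and (4).

\subsection{Outline of the paper}

Section~\ref{sec:equations} reduces \eqref{eq:mhs} to three scalar equations
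on one period. Section~\ref{sec:spaces} introduces the function spaces, and
Section~\ref{sec:solve} solves the equations in them. In
Section~\ref{sec:geometry} we check that the solution is an embedding, find
its symmetries and prove Theorem~\ref{thm:main}.

\section{Coordinates and equations}\label{sec:equations}

In this section we derive the system to be solved. We identify
$y=(y_1,y_2)$ with $z=y_1+iy_2$ and put $\pa_j=\pa/\pa y_j$,
\[
 \pa_z=\tfrac12(\pa_1-i\pa_2),\quad \pa_{\bar z}=\tfrac12(\pa_1+i\pa_2),\quad
 \pa_\theta=y_1\pa_2-y_2\pa_1,\quad \cD=y_1\pa_1+y_2\pa_2 .
\]
The vector fields $\pa_\theta$ and $\cD$ commute, while
\begin{equation}\label{eq:comm}
 \pa_1\pa_\theta=\pa_\theta\pa_1+\pa_2,\qquad
 \pa_2\pa_\theta=\pa_\theta\pa_2-\pa_1 .
\end{equation}
We write $\Pi$ for the average over the circles $|y|=\text{const}$. We work
on the neighborhood $Q'=\{|y|<\frac32\}\times\T$ of $Q$.

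\subsection{Tubular coordinates}

Let $N\ge1$, $0<\eps\le\frac12$ and $\eta=\eps/N$. For complex
$w=w_1+iw_2$ with $|w|<2$ and for $t\in\R/2\pi N\Z$, set
\[
 \Xi(w,t)=L\,R_{t/N}\bigl((N+\eps w_1)e_1+\eps w_2e_3\bigr).
\]
These are rescaled cylindrical coordinates. Since $N+\eps w_1>0$, the map
$\Xi$ is an analytic diffeomorphism onto a neighborhood of
$\Gamma_N=\Xi(\{w=0\})$. The Euclidean metric and volume element become
\begin{equation}\label{eq:metric}
 L^2\bigl(\eps^2|dw|^2+(1+\eta w_1)^2dt^2\bigr),\qquad
 L^3\eps^2(1+\eta w_1)\,dw_1\,dw_2\,dt .
\end{equation}

The unknowns are a complex function $u=u_1+iu_2$ and a real function $v$ of
$(y,\zeta)\in Q'$. They determine the maps
\begin{equation}\label{eq:X}
 \Psi(y,\zeta)=\bigl(u(y,\zeta),\ \zeta+\eps v(y,\zeta)\bigr),\qquad
 X(y,\phi)=\Xi\bigl(\Psi(y,N\phi)\bigr).
\end{equation}
In the first formula $\zeta$ ranges over $\R$, and
\begin{equation}\label{eq:shift}
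 \Psi(y,\zeta+2\pi)=\Psi(y,\zeta)+(0,2\pi).
\end{equation}
Hence $X$ is well defined on $Q'$ if $|u|<2$. When $X$ is an embedding, we
define the field and the pressure by
\begin{equation}\label{eq:BP}
 B\circ X=\pa_\theta X,\qquad P\circ X=-(\eps L)^2|y|^2 .
\end{equation}

\subsection{Three scalar equations}

Let $\Psi'$ be the Jacobian matrix of $(u_1,u_2,\zeta+\eps v)$ with respect
to $(y_1,y_2,\zeta)$, and set
\begin{gather*}
 m=(1+\eta u_1)^2\,\pa_\theta v,\qquad J=(1+\eta u_1)\det\Psi',\\
 \beta=d(\pa_\theta u_1)\wedge du_1+d(\pa_\theta u_2)\wedge du_2+dm\wedge dv .
\end{gather*}
Our system is $E_1=E_2=E_3=0$, where
\begin{equation}\label{eq:E}
 \begin{aligned}
 E_1&=\beta(\pa_1,\pa_2)-2,\\
 E_2&=(1-\Pi)\bigl(\cD m+\eps\,\beta(\cD,\pa_\zeta)\bigr),\\
 E_3&=\pa_\theta J .
 \end{aligned}
\end{equation}

\begin{lemma}\label{lem:reduction}
Suppose that $u,v$ are smooth, that $|u|<2$ and $E_1=E_2=E_3=0$ on $Q'$, and
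that $X$ is an embedding of $Q'$. Then \eqref{eq:BP} defines a solution of
\eqref{eq:mhs} on $\Omega=X(Q)$.
\end{lemma}

\begin{proof}
Use $(y,\zeta)$, with $\zeta=N\phi$, as coordinates on $X(Q')$. Then
$B=\pa_\theta$, which is tangent to $\pa\Omega=\{|y|=1\}$. By
\eqref{eq:metric}, the volume form is a constant multiple of
$J\,dy_1\wedge dy_2\wedge d\zeta$. Therefore $\diver B=E_3/J=0$.

Let $B^\flat$ be the one-form dual to $B$. The contraction
$\iota_B\,dB^\flat$ is dual to $(\curl B)\times B$, so the remaining equation
in \eqref{eq:mhs} reads $\iota_B\,dB^\flat=dP$. By \eqref{eq:metric}, we have
$B^\flat=(\eps L)^2\alpha$ with
\[
 \alpha=\pa_\theta u_1\,du_1+\pa_\theta u_2\,du_2+m\,(dv+\eps^{-1}d\zeta),
 \qquad d\alpha=\beta+\eps^{-1}dm\wedge d\zeta .
\]
We must show that $\iota_{\pa_\theta}d\alpha=-d|y|^2$.

Since $E_1=0$, we can write
\[
 d\alpha=2\,dy_1\wedge dy_2+(\gamma_1\,dy_1+\gamma_2\,dy_2)\wedge d\zeta .
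\]
This form is closed, so $\pa_1\gamma_2=\pa_2\gamma_1$, and on each disk
$\zeta=\text{const}$ there is a function $h$ with $\gamma_j=\pa_jh$. Now
$\cD h=d\alpha(\cD,\pa_\zeta)$, so $E_2=\eps(1-\Pi)\cD h$. Thus $\cD h$ is
rotation invariant, and $\cD\pa_\theta h=\pa_\theta\cD h=0$. The function
$\pa_\theta h$ is therefore constant along rays. It vanishes at $y=0$, hence
everywhere. Consequently,
\[
 \iota_{\pa_\theta}d\alpha
 =-2(y_1\,dy_1+y_2\,dy_2)+(\pa_\theta h)\,d\zeta=-d|y|^2 .\qedhere
\]
\end{proof}

The expressions \eqref{eq:E} are polynomial in $\eps$ and $\eta$ and do not
otherwise involve $N$ or $L$. While solving the system, we treat
$(\eps,\eta)\in\R^2$ as two independent parameters.

\section{Function spaces}\label{sec:spaces}

We now define spaces on which \eqref{eq:E} loses no derivatives. Consider
series with complex coefficients,
\[
 f=\sum_{j,k\ge0,\ l\in\Z}f_{jkl}\,z^j\bar z^ke^{il\zeta},
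\]
and always write $n=j+k$ for the \emph{degree} of a term. The operators
$\cD$, $\pa_\theta$ and $\pa_\zeta$ multiply $f_{jkl}$ by $n$, $i(j-k)$ and
$il$, and $\Pi$ keeps the terms with $j=k$. We set
\[
 \norm f=\sum_{j,k,l}\omega_{jk}|f_{jkl}|,\qquad
 \omega_{jk}=4^n\,\frac{j!\,k!}{n!}.
\]
The weights are chosen so that
\begin{equation}\label{eq:weights}
 n\,\omega_{jk}=4j\,\omega_{j-1,k}\quad(j\ge1),\qquad
 n\,\omega_{jk}=4k\,\omega_{j,k-1}\quad(k\ge1).
\end{equation}
We use three weighted $\ell^1$ spaces:
\begin{align*}
 \cA_0&=\{f:\ \norm f<\infty,\ f_{jkl}=0\text{ unless }|l|\le n\},\\
 \cA_1&=\{f:\ \norm f<\infty,\ f_{jkl}=0\text{ unless }|l|\le n-1\},\\
 \cV&=\{f\in\cA_1:\ \norm f_{\cV}:=\norm{\cD f}+\norm{\cD\pa_\theta f}<\infty\}.
\end{align*}
Elements of $\cA_1$ have no term of degree zero, so $\norm\cdot_\cV$ is a
norm. All three are Banach spaces, and complex conjugation is an isometry of
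each.

We also define three operators term by term. The operator $\cD^{-1}$ divides
a term of $\cA_1$ by $n$. The operator $\pa_\theta^{-1}$ divides by $i(j-k)$
if $j\ne k$ and deletes the terms with $j=k$, so that
$\pa_\theta\pa_\theta^{-1}=1-\Pi$. Both send real functions to real
functions, and neither increases $\norm\cdot$. Finally,
\[
 \pa_z^{-1}\bigl(z^j\bar z^ke^{il\zeta}\bigr)
 =\frac{z^{j+1}\bar z^ke^{il\zeta}}{j+1}.
\]
The next lemma contains all the estimates that we need.

\begin{lemma}\label{lem:spaces}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cA_0$ is a Banach algebra, and $\cA_1$ is a closed ideal in it.
\item Every $f\in\cA_0$ is a real-analytic function on
$\{|y|<2\}\times\T$, and $\norm f_{C^r(Q')}\le C_r\norm f$ for every $r$.
\item Let $f\in\cV$, and let $g$ be $f$ or $\pa_\theta f$. Then
$g,\cD g,\pa_\zeta g\in\cA_1$ and $\pa_1g,\pa_2g\in\cA_0$, and each of these
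has norm at most $\norm f_\cV$.
\item If $g,\pa_\theta g\in\cA_0$, then $\pa_z^{-1}g\in\cV$ and
$\norm{\pa_z^{-1}g}_\cV\le8\norm g+4\norm{\pa_\theta g}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inequality $\binom{n+n'}{j+j'}\ge\binom nj\binom{n'}{j'}$ gives
$\omega_{j+j',k+k'}\le\omega_{jk}\,\omega_{j'k'}$, whence
$\norm{fg}\le\norm f\norm g$. Degrees and frequencies add under
multiplication, so $\cA_0\cA_0\subset\cA_0$ and $\cA_0\cA_1\subset\cA_1$.

(ii) Replace $\bar z$ by an independent variable $z'$, and let $\zeta$ be
complex. On the open set $\max(|z|,|z'|)\,e^{|\Im\zeta|}<2$, the condition
$|l|\le n$ gives $|z^jz'^ke^{il\zeta}|\le2^n\le\omega_{jk}$. The series
therefore converges uniformly there to a holomorphic function bounded by
$\norm f$. The $C^r$ bounds follow from Cauchy's estimates.

(iii) Every term of $g$ has $n\ge1$ and $|l|\le n-1$. Hence $\norm g$ and
$\norm{\pa_\zeta g}$ are at most $\norm{\cD g}\le\norm f_\cV$. The operators
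$\pa_z$ and $\pa_{\bar z}$ lower the degree by one, so every term of
$\pa_zg$ and $\pa_{\bar z}g$ has $|l|\le n$. By \eqref{eq:weights}, both
series have norm at most $\frac14\norm{\cD g}$. Finally,
$\pa_1=\pa_z+\pa_{\bar z}$ and $\pa_2=i(\pa_z-\pa_{\bar z})$.

(iv) The operator $\pa_z^{-1}$ raises the degree by one, so every term of
$\pa_z^{-1}g$ has $|l|\le n-1$. By \eqref{eq:weights},
$\norm{\cD\pa_z^{-1}g}=4\norm g$. Since
$\pa_\theta\pa_z^{-1}=\pa_z^{-1}(\pa_\theta+i)$, we also have
$\norm{\cD\pa_\theta\pa_z^{-1}g}=4\norm{\pa_\theta g+ig}$.
\end{proof}

\section{The nonlinear map and its zeros}\label{sec:solve}

In this section we solve \eqref{eq:E} near $u=z$, $v=0$. We write $u=z+U$,
and we write $f=O(|y|^r)$ if $f$ has no terms of degree less than $r$. The
unknowns and the equations belong to the real Banach spaces
\begin{align*}
 \cX&=\{(U,v)\in\cV\times\cV:\ v\text{ real},\ \ U,v=O(|y|^2)\},\\
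 \cY&=\{(F_1,F_2,F_3)\in\cA_0\times\cA_1\times\cA_0:\
        F_1,F_2,F_3\text{ real},\\
    &\hspace{7em}F_1=O(|y|),\ \ F_2=O(|y|^2),\ \ \Pi F_2=\Pi F_3=0\}.
\end{align*}
Let $\cE(\eps,\eta;U,v)=(E_1,E_2,E_3)$.

\subsection{Smoothness of the map}

\begin{lemma}\label{lem:smooth}
The map $\cE:\R^2\times\cX\to\cY$ is well defined and smooth, and it vanishes
at the origin.
\end{lemma}

\begin{proof}
Let $g$ be any of the six functions
$u_1,u_2,v,\pa_\theta u_1,\pa_\theta u_2,\pa_\theta v$. Since $z\in\cV$,
Lemma~\ref{lem:spaces}(iii) shows that
\begin{equation}\label{eq:blocks}
 g,\ \cD g,\ \pa_\zeta g\in\cA_1,\qquad \pa_1g,\ \pa_2g\in\cA_0
\end{equation}
are continuous affine functions of $(U,v)\in\cX$. By the product rule, each
of
\[
 E_1,\qquad \cD m+\eps\beta(\cD,\pa_\zeta),\qquad E_3
\]
is a real polynomial in $\eps$, $\eta$ and the quantities \eqref{eq:blocks}.
For $E_3$ we use \eqref{eq:comm} to move $\pa_\theta$ past $\pa_1$ and
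$\pa_2$. Every term of the second polynomial contains a factor $\cD g$, which
lies in the ideal $\cA_1$. By Lemma~\ref{lem:spaces}(i), $\cE$ is a
continuous polynomial map, hence a smooth map, into
$\cA_0\times\cA_1\times\cA_0$.

For $u=z$ and $v=0$ we have $\pa_\theta u_1=-y_2$, $\pa_\theta u_2=y_1$ and
$m=0$, so $\beta=2\,dy_1\wedge dy_2$. If also $\eta=0$, then $J=1$. Thus
$\cE$ vanishes at the origin.

It remains to check the conditions that define the closed subspace $\cY$.
The value of $E_1$ at $y=0$ depends only on the terms of $u$ and $v$ of
degree at most one. These are $z$ and $0$, so $E_1=O(|y|)$. Next,
$m=O(|y|^2)$, and $\beta(\cD,\pa_\zeta)$ is a sum of products of two
functions that vanish at $y=0$. Hence $E_2=O(|y|^2)$. The identities
$\Pi E_2=\Pi E_3=0$ are clear from \eqref{eq:E}.
\end{proof}

\subsection{The linearization and its right inverse}

Let $\cL:\cX\to\cY$ be the derivative of $\cE$ with respect to $(U,v)$ at the
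origin.

\begin{lemma}\label{lem:inverse}
There is a bounded linear map $\cS:\cY\to\cX$ such that $\cL\cS$ is the
identity and, if $(U,v)=\cS F$, every term of $U$ is divisible by $z$.
\end{lemma}

\begin{proof}
Write $U=U_1+iU_2$, and let
\[
 a=\pa_1U_1+\pa_2U_2,\qquad b=\pa_1U_2-\pa_2U_1
\]
be its divergence and curl, so that $a+ib=2\pa_zU$. Set $\eps=\eta=0$. Then
$E_2=\cD\pa_\theta v$, and the linear part of
$J=\pa_1u_1\,\pa_2u_2-\pa_2u_1\,\pa_1u_2$ is $a$. The linear part of $\beta$
is
\[
 d(\pa_\theta U_1)\wedge dy_1-dy_2\wedge dU_1
 +d(\pa_\theta U_2)\wedge dy_2+dy_1\wedge dU_2 .
\]
Its value on $(\pa_1,\pa_2)$ is $a+\pa_1\pa_\theta U_2-\pa_2\pa_\theta U_1$,
which equals $2a+\pa_\theta b$ by \eqref{eq:comm}. Therefore
\begin{equation}\label{eq:L}
 \cL(U,v)=\bigl(2a+\pa_\theta b,\ \cD\pa_\theta v,\ \pa_\theta a\bigr).
\end{equation}

Given $F\in\cY$, we define $\cS F=(U,v)$ by
\begin{equation}\label{eq:inverse}
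 \begin{aligned}
 a&=\pa_\theta^{-1}F_3+\tfrac12\Pi F_1,&\qquad
 b&=\pa_\theta^{-1}(F_1-2a),\\
 U&=\tfrac12\pa_z^{-1}(a+ib),&
 v&=\cD^{-1}\pa_\theta^{-1}F_2 .
 \end{aligned}
\end{equation}
The functions $a$, $b$ and $v$ are real, so $a$ and $b$ are indeed the
divergence and curl of $U$. Since $F_3$, $F_1-2a$ and $F_2$ are annihilated
by $\Pi$, we have
\[
 \pa_\theta a=F_3,\qquad \pa_\theta b=F_1-2a,\qquad \cD\pa_\theta v=F_2 .
\]
In particular $a,b,\pa_\theta a,\pa_\theta b$ lie in $\cA_0$, with norms at
most $C\norm F_\cY$. Lemma~\ref{lem:spaces}(iv) gives
$\norm U_\cV\le C\norm F_\cY$, and directly
$\norm v_\cV\le2\norm{F_2}$. Neither $a$ nor $b$ has a term of degree zero,
so $U=O(|y|^2)$, and $v=O(|y|^2)$ because $F_2=O(|y|^2)$. Thus $\cS$ maps
$\cY$ boundedly into $\cX$, and $\cL\cS F=F$ by \eqref{eq:L}. Every term in
the range of $\pa_z^{-1}$ is divisible by $z$.
\end{proof}

\subsection{Existence of solutions}

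We use the implicit function theorem in the following form
\cite[Chapter XIV]{Lang}. Let $Z,Y$ be Banach spaces, and let
$G:Z\times Y\to Y$ be smooth. Suppose that $G(0,0)=0$ and that the derivative
of $G$ in the second variable at $(0,0)$ is invertible. Then there is a
smooth map $F$ from a neighborhood of $0\in Z$ to $Y$ such that $F(0)=0$ and
$G(\xi,F(\xi))=0$.

\begin{proposition}\label{prop:existence}
There are absolute constants $\eps_0\in(0,\frac12]$ and $C$ with the
following property. For $0<\eps\le\eps_0$, $N\ge1$ and $\lambda\in(0,1)$,
the equation $\cE(\eps,\eps/N;U,v)=0$ has a solution $(U,v)\in\cX$ that
depends smoothly on $\lambda$ and satisfies $\norm{(U,v)}_\cX\le C\eps$. The
coefficient of $\bar z^2$ in $U$ is
\begin{equation}\label{eq:f}
 f_\lambda(\zeta)=\eps\,(i+\lambda e^{i\zeta}).
\end{equation}
\end{proposition}

\begin{proof}
For $(\eps,\eta,H)\in\R^2\times\cX$ and $F\in\cY$, set
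\[
 G(\eps,\eta,H,F)=\cE(\eps,\eta;H+\cS F).
\]
By Lemmas~\ref{lem:smooth} and~\ref{lem:inverse}, $G$ is smooth, it vanishes
at the origin, and its derivative in $F$ there is the identity. We obtain a
smooth solution $F(\eps,\eta,H)$ of $G=0$ near the origin, with
$\norm F_\cY\le C(|\eps|+|\eta|+\norm H_\cX)$.

The pair $H_\lambda=(f_\lambda(\zeta)\bar z^2,0)$ belongs to $\cX$, since its
terms have $n=2$ and $|l|\le1$. It is affine in $\lambda$, and
$\norm{H_\lambda}_\cX\le C\eps$. For $\eps$ below an absolute constant we may
therefore take
\[
 (U,v)=H_\lambda+\cS F(\eps,\eps/N,H_\lambda).
\]
The second summand contributes to $U$ only terms divisible by $z$, so the
coefficient of $\bar z^2$ is $f_\lambda$.
\end{proof}

\section{The embedded torus and its symmetries}\label{sec:geometry}

We now turn the solutions of Proposition~\ref{prop:existence} into
equilibria and prove Theorem~\ref{thm:main}.

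\subsection{The embedding}\label{ss:embedding}

By Proposition~\ref{prop:existence} and Lemma~\ref{lem:spaces}(ii), we can
fix $\eps\in(0,\eps_0]$, independent of $N$ and $\lambda$, so that $|u|<2$
and $\Psi'$ differs from the identity matrix by at most $\frac12$ in operator
norm on $\{|y|<\frac32\}\times\R$. This set is convex, so
\[
 |\Psi(\xi)-\Psi(\xi')|\ge\tfrac12|\xi-\xi'|
\]
for any two of its points. Thus $\Psi$ is an injective local diffeomorphism.
By \eqref{eq:shift}, it remains injective when $\zeta$ and $t$ are both taken
modulo $2\pi N$. Hence the map $X_{N,\lambda}=X$ of \eqref{eq:X} is a
real-analytic diffeomorphism of $Q'$ onto an open subset of $\R^3$. Since $u$
and $v$ vanish at $y=0$, we have
\begin{equation}\label{eq:axis}
 X_{N,\lambda}(0,\phi)=NL(\cos\phi,\sin\phi,0).
\end{equation}

We define $B_{N,\lambda}$ and $P_{N,\lambda}$ by \eqref{eq:BP}. They are real
analytic on $X_{N,\lambda}(Q')$, and by Lemma~\ref{lem:reduction} they solve
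\eqref{eq:mhs} on $\Omega_{N,\lambda}=X_{N,\lambda}(Q)$. The differential of
$|y|^2$ and the vector field $\pa_\theta$ vanish exactly at $y=0$. By
\eqref{eq:axis}, this gives
\begin{equation}\label{eq:zeros}
 \{\nabla P_{N,\lambda}=0\}=\{B_{N,\lambda}=0\}=\Gamma_N .
\end{equation}

\subsection{The cubic term of the pressure}

We expand the pressure in the coordinates $(w,t)=\Psi(y,\zeta)$. By
Proposition~\ref{prop:existence},
\[
 w=z+f_\lambda(\zeta)\bar z^2+z\,\ell_\zeta(z)+O(|z|^3),\qquad
 t=\zeta+O(|z|^2),
\]
where $\ell_\zeta(z)$ is a linear combination of $z$ and $\bar z$ whose
coefficients are smooth in $\zeta$. Therefore
\[
 |w|^2=|z|^2+2\Re\bigl(f_\lambda(\zeta)\bar z^3\bigr)
        +2|z|^2\Re\ell_\zeta(z)+O(|z|^4).
\]
Replacing $(z,\zeta)$ by $(w,t)$ in the cubic terms makes an error
$O(|w|^4)$. By \eqref{eq:BP}, it follows that
\begin{equation}\label{eq:cubic}
 \frac{P_{N,\lambda}(\Xi(w,t))}{(\eps L)^2}
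 =-|w|^2+f_\lambda(t)\,\bar w^3+\overline{f_\lambda(t)}\,w^3
  +2|w|^2\Re\ell_t(w)+O(|w|^4).
\end{equation}
The term with $\ell_t$ contains only the monomials $w^2\bar w$ and
$w\bar w^2$, so we do not need to know it. The following lemma settles both
the stabilizer and the inequivalence of different members of the family.

\begin{lemma}\label{lem:rigidity}
Let $\lambda,\lambda'\in(0,1)$. Let $g$ be a similarity of $\R^3$ such that
$g\Omega_{N,\lambda}=\Omega_{N,\lambda'}$ and
\begin{equation}\label{eq:equivalent}
 P_{N,\lambda'}\circ g=\kappa^2P_{N,\lambda}+c_0
 \quad\text{on }\Omega_{N,\lambda}
\end{equation}
for some real constants $\kappa\ne0$ and $c_0$. Then $\lambda'=\lambda$ and
$g=R_{2\pi j/N}$ for some $j\in\Z$.
\end{lemma}

\begin{proof}
By \eqref{eq:zeros} and \eqref{eq:equivalent}, $g$ maps the circle $\Gamma_N$
onto itself. It therefore has scale factor one, fixes the origin and
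preserves the plane of $\Gamma_N$. Thus $g$ acts on that plane by an element
of $O(2)$ and sends $e_3$ to $\pm e_3$. In the coordinates $\Xi$, it is one
of the maps
\[
 (w,t)\mapsto(w,\sigma t+t_0),\qquad (w,t)\mapsto(\bar w,\sigma t+t_0),
\]
with $\sigma=\pm1$ and $t_0\in\R$.

We insert \eqref{eq:cubic} into \eqref{eq:equivalent} and compare Taylor
coefficients in $(w,\bar w)$ at fixed $t$. The coefficient of $w\bar w$ gives
$\kappa^2=1$. The coefficient of $\bar w^3$ then gives, in the two cases
respectively,
\[
 f_{\lambda'}(\sigma t+t_0)=f_\lambda(t),\qquad
 \overline{f_{\lambda'}(\sigma t+t_0)}=f_\lambda(t).
\]
By \eqref{eq:f}, the two sides of the second identity have mean values
$-i\eps$ and $i\eps$, so this case cannot occur. The first identity says that
$\lambda'e^{it_0}e^{i\sigma t}=\lambda e^{it}$ for all $t$. As $\lambda$ and
$\lambda'$ are positive, it forces $\sigma=1$, $\lambda'=\lambda$ and
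$t_0\in2\pi\Z$. Finally, the map $(w,t)\mapsto(w,t+t_0)$ is the rotation
$R_{t_0/N}$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take the equilibria constructed in Section~\ref{ss:embedding}. By
\eqref{eq:BP}, the levels of $P_{N,\lambda}$ in $\Omega_{N,\lambda}$ other
than $\Gamma_N$ are the tori $X_{N,\lambda}(\{|y|=r\}\times\T)$ with
$0<r\le1$, and these foliate $\Omega_{N,\lambda}\setminus\Gamma_N$. Together
with \eqref{eq:zeros}, this proves (1) and (2).

By \eqref{eq:X} and \eqref{eq:shift},
\[
 X_{N,\lambda}(y,\phi+2\pi/N)=R_{2\pi/N}X_{N,\lambda}(y,\phi).
\]
Translation in $\phi$ preserves $Q$, $\pa_\theta$ and $|y|^2$, so
$R_{2\pi/N}$ preserves the domain, the field and the pressure. Conversely,
Lemma~\ref{lem:rigidity} with $\lambda'=\lambda$ shows that every element of
the extended stabilizer is a power of $R_{2\pi/N}$. This proves (3).

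The map $\lambda\mapsto(U,v)$ is smooth into $\cX$, and hence into $C^r(Q')$
for every $r$ by Lemma~\ref{lem:spaces}(ii). The triple
\[
 (X_{N,\lambda},B_{N,\lambda}\circ X_{N,\lambda},
  P_{N,\lambda}\circ X_{N,\lambda})
 =\bigl(X_{N,\lambda},\ \pa_\theta X_{N,\lambda},\ -(\eps L)^2|y|^2\bigr)
\]
is therefore smooth on $(0,1)\times Q$, and its class in
$\mathscr M^k_{\rm emb}(Q)$ is continuous in $\lambda$ for
$3\le k\le\infty$. Suppose that a transformation \eqref{eq:action} takes the
triple at $\lambda$ to the triple at $\lambda'$, and set $g(x)=sOx+c$. Then
\[
 X_{N,\lambda'}=g\circ X_{N,\lambda}\circ\Phi,\qquad
 P_{N,\lambda'}\circ X_{N,\lambda'}
 =\kappa^2P_{N,\lambda}\circ X_{N,\lambda}\circ\Phi+c_0 .
\]
Hence $g$ satisfies the hypotheses of Lemma~\ref{lem:rigidity}, and
$\lambda'=\lambda$. The curve of classes is thus injective. Each of its
points is a limit of other points of the curve, so none is isolated. This
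proves (4).
\end{proof}

\end{document}
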